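\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tP}{\widetilde{P}}
\renewcommand{\phi}{\varphi}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
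\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\norm}{\trianglelefteq}

\begin{document}

\title{Fusion systems with components of type $M_{23}$, $J_3$, $McL$ or $Ly$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a saturated $2$-fusion system, and let $\K$ be a component of the
centralizer of a $2$-subgroup. We show that if $\K$ is the fusion system of
$M_{23}$, $J_3$, $McL$ or $Ly$, then $\K$ is diagonally embedded in a product of
one or more components of $\F$ isomorphic to $\K$. Nothing is assumed about
$2$-ranks, about the centralizer of $\K$, or about other components. This removes
both side conditions from a theorem of Lynd and Rainbolt.
\end{abstract}

\maketitle

\section{Introduction}

Aschbacher's program \cite{AFSCT} seeks to classify a large class of simple
$2$-fusion systems of component type, and thereby to shorten the classification
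of the finite simple groups. It leads to a series of component problems. In each,
one is given a saturated fusion system $\F$ over a $2$-group $S$, a fully
centralized involution $x$, and a component $\K$ of $C_\F(x)$ of prescribed
isomorphism type. It may be that $\K$ is a component of $\F$, or that it is the
diagonal in a product of two components interchanged by $x$. The problem is to
find out whether $\K$ can also lie properly in a single component.

Write $\Sp$ for the class of fusion systems isomorphic to the $2$-fusion system of
$M_{23}$, $J_3$, $McL$ or $Ly$, and call a component in this class an
\emph{$\Sp$-component}. Lynd and Rainbolt \cite[Theorem~1.1]{LR} proved that an
$\Sp$-component $\K$ of $C_\F(x)$ is a component of $\F$, under two conditions:
$F^*(C_\F(x))=Q\times\K$ with $Q$ cyclic, and $m(C_S(x))=m(S)$, where $m$ denotes
$2$-rank. They note that their result does not suffice for the subintrinsic part
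of the program, to which $McL$ and $Ly$ belong. Aschbacher \cite{A2small} has
since excluded the so-called $2$-small components from odd simple systems. That
work keeps the rank condition, and it takes place in a setting where the
components of all involution centralizers are known. Henke and Lynd
\cite[Theorem~2]{HL} solved the Benson--Solomon component problem without a rank
condition, again assuming that all such components are known. For the
corresponding standard form problems in finite groups, see \cite{AS,Fi1,Fi2}.

We solve the component problem for $\Sp$ with no side condition, and for the
centralizer of any subgroup $X\leq S$. Let $\OO=\{\K_1,\dots,\K_k\}$ be an
$X$-orbit of $\Sp$-components of $\F$, with Sylow groups $T_1,\dots,T_k$. Call
$\OO$ \emph{untwisted} if $\K_1\leq C_\F(N_X(T_1))$. In that case
$C_{T_1\times\cdots\times T_k}(X)$ projects isomorphically onto $T_1$. The
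\emph{diagonal} $\K_\OO$ is the fusion system over this group that corresponds to
$\K_1$ under the projection.

\begin{theorem}\label{T:main}
Let $\F$ be a saturated fusion system over a finite $2$-group $S$, and let
$X\leq S$ be fully centralized. Then the $\Sp$-components of $C_\F(X)$ are
precisely the diagonals $\K_\OO$, where $\OO$ runs over the untwisted $X$-orbits
of $\Sp$-components of $\F$.
\end{theorem}

\begin{corollary}\label{C:inv}
Let $x$ be a fully centralized involution and $\K$ an $\Sp$-component of
$C_\F(x)$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\K$ is a component of $\F$; or
\item[(b)] $\F$ has a component $\K_1\cong\K$ with $\K_1^x\neq\K_1$, and $\K$ is
the diagonal of $\K_1\times\K_1^x$.
\end{enumerate}
If $m(C_S(x))=m(S)$, then (a) holds. If (b) holds and the centralizer of $\K$ in
$C_S(x)$ is cyclic, then that centralizer is $\gen{x}$ and
$F^*(\F)=\K_1\times\K_1^x$.
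\end{corollary}

\begin{corollary}\label{C:simple}
If $F^*(\F)$ is simple, then $C_\F(X)$ has no $\Sp$-component for any fully
centralized subgroup $X\neq1$.
\end{corollary}

Wreath products show that diagonals of every $2$-power length occur. We do not
treat the other sporadic groups. For some of them the statement is false, as the
involution centralizer $C_2\times M_{12}$ in $Co_3$ shows.

In a minimal counterexample we choose a subgroup of largest possible rank whose
centralizer has an $\Sp$-component. This choice, and Lemma~\ref{L:terminal}, are
adapted from the theory of terminal components in groups \cite{GLS2}; see
\cite{AFSCT} for the fusion-theoretic component theorem, which we do not use. The
one exceptional configuration resembles a wreath product. Its analysis begins
with the argument of \cite{LR} that produces a subgroup of rank $8$. We continue
from there and construct the two factors, which contradicts the choice just made.
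Otherwise, the Thompson subgroup of $S$ determines a family of commuting
subsystems. Counting the $\Sp$-components of centralizers then controls the fusion
of involutions well enough to show that the product of this family is normal.

\section{Background on fusion systems}

\subsection{Terminology and basic properties}
Our reference is \cite{AKO}. Maps are written on the right. Throughout, $\F$ is a
saturated fusion system over a finite $2$-group $S$. For $P\leq S$, let $\AAA(P)$
be the nonempty set of $\alpha\in\Hom_\F(N_S(P),S)$ with $P^\alpha$ fully
normalized. We write $\A(P)$ for the set of elementary abelian subgroups of $P$ of
largest rank, and $J(P)=\gen{\A(P)}$.

Let $P$ be $\F$-centric and $P\norm P'\leq S$. By the extension axiom, an element
of $\Aut_\F(P)$ that normalizes $\Aut_{P'}(P)$ extends to an element of
$\Aut_\F(P')$. An $\F$-morphism that is the identity on $P$ is conjugation by an
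element of $Z(P)$. If $P$ is also fully normalized, then $N_\F(P)$ has a
\emph{model}: a finite group $M$ with Sylow subgroup $N_S(P)$ and fusion system
$N_\F(P)$, such that $P\norm M$ and $C_M(P)\leq P$. Two models are isomorphic by a
map that is the identity on $N_S(P)$ \cite[III.5.10]{AKO}.

\subsection{Components}
We use the following facts from \cite{Agfit}. For (C2) see also \cite{He13},
\cite[1.3.2]{AFSCT} and \cite[\S2.1]{HL}; for (C4) see \cite[\S2.2]{AFSCT} and
\cite{He21}.
\begin{enumerate}
\item[(C1)] The components of $\F$ commute with each other and with $O_2(\F)$, and
$C_S(F^*(\F))\leq O_2(\F)$. A morphism defined on the Sylow group of a component
carries it to a component. The product of all components of specified isomorphism
types is normal. If $\E\norm\F$, then a component of $\F$ is either a component of
$\E$, or its Sylow group commutes with that of $\E$.
\item[(C2)] Let $\E\norm\F$ have Sylow group $T_0$, and let $X\leq S$. There is a
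unique saturated subsystem $\E X$ over $T_0X$ with $O^2(\E X)=O^2(\E)$, and it has
the same components as $\E$. The system $\F$ is generated by $\E S$ and
$N_\F(T_0)$. If $X$ is fully normalized in $\F$, then it is so in $\E X$, and there
is a subsystem $N_\E(X)$ over $N_{T_0}(X)$ that is normal in $N_\F(X)$ and normal
of $2$-power index in $N_{\E X}(X)$.
\item[(C3)] If $X$ is fully normalized, then $E(C_\F(X))=E(N_\F(X))\leq E(\F)$.
\item[(C4)] For each component $\K$, the subgroups $Y\leq S$ with
$\K\leq C_\F(Y)$ have a unique maximal member, denoted $C_S(\K)$.
\item[(C5)] If $Z\leq Z(\F)$, then the components of $\F/Z$ are the images of the
components of $\F$.
\end{enumerate}
We also use Craven's theorem that $O^{2'}(\E)\norm\F$ whenever $\E$ is weakly
normal in $\F$ \cite{Cr}.

\subsection{Realization by finite groups}
We need four results.
\begin{enumerate}
\item[(R1)] If all components of $\F$ are fusion systems of known quasisimple
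groups, then $\F$ is the fusion system of a finite group
\cite[Corollary~B and \S5]{BMOR}.
\item[(R2)] If $F^*(\F)=O_2(\F)\K$, where $\K\in\Sp$ is the fusion system of the
sporadic group $K$, then $\F$ is realized by a finite group $C$ with
$F^*(C)=O_2(C)K$ \cite[Corollary~2.5]{ORed}; see \cite[\S2.3]{LR}.
\item[(R3)] If a Sylow $2$-subgroup of a finite group $G$ is the direct product of
two strongly closed subgroups, then their normal closures commute modulo $O(G)$
\cite[Corollary~A1]{Go}.
\item[(R4)] A nonabelian simple fusion system over a $2$-group of order at most
$2^9$ is the fusion system of a finite simple group \cite[Theorem~A]{AOV}. The
case we need is also covered by \cite{OSec}.
\end{enumerate}

\section{Structure of the components}

Let $B$ be the group of upper unitriangular $3\times3$ matrices over $\FF_4$, and
put $Z=Z(B)=[B,B]=\Phi(B)$. Let $V_1,V_2$ be the two root subgroups other than $Z$,
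and put $F_i=V_iZ$. The centralizer in $B$ of a noncentral element is abelian, and
every subgroup of index $2$ in $B$ has commutator subgroup $Z$.

The group $D\cong C_3\times C_3$ of diagonal automorphisms acts irreducibly on
$V_1$, $V_2$ and $Z$, with three different kernels. Let $f$ and $u$ be the standard
field and graph-field automorphisms. They are commuting involutions, and both act
nontrivially on $Z$. The first normalizes each $V_i$, and the second interchanges
$V_1$ and $V_2$. Also $C_B(f)\cong D_8$ and $C_B(u)\cong Q_8$. The group
$\Delta=D\gen{f,u}\cong S_3\times S_3$ is the stabilizer of $\{V_1,V_2\}$ in
$\Aut(B)$, and it maps isomorphically onto the image of $\Aut(B)$ in $GL(B/Z)$
\cite[\S4]{OV}.

Put $T^*=B\gen{f,u}$, a group of order $2^8$, and $\gen{t}=Z(T^*)$. Then
\[
\A(T^*)=\{F_1,F_2\},\quad C_{T^*}(F_i)=F_i,\quad C_{T^*}(B/Z)=B,\quad
C_{T^*}(B)=Z.
\]

The next lemma collects known properties; see \cite[Table~5.3]{GLS3},
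\cite{Atlas}, \cite{OV} and \cite[\S3]{LR}.

\begin{lemma}\label{L:spor}
Let $K$ be $M_{23}$, $McL$, $J_3$ or $Ly$. A Sylow $2$-subgroup $T$ of $K$ may be
identified with $B\gen{f}$, $B\gen{f}$, $B\gen{u}$ or $T^*$ respectively, in such a
way that $D\leq\Aut_K(B)$ and the following hold.
\begin{enumerate}
\item[(a)] $K$ has one class of involutions, a Schur multiplier of odd order, and
a simple $2$-fusion system. A Sylow $2$-subgroup of $\Aut(K)$ is $T$ or $T^*$, and
the centralizer of $T$ in it is $\gen{t}$.
\item[(b)] $|\Out(K)|\leq2$. Any involutions in $\Aut(K)-\Inn(K)$ are conjugate
under $K$, and their centralizers in $K$ have $2$-rank $2$.
\item[(c)] $G_i:=O^2(\Aut_K(F_i))$ is $A_7$ or $GL_2(4)$, and accordingly
$B\gen{f}$ or $B$ is a Sylow $2$-subgroup of $O^2(N_K(F_i))$. The group $G_i$ has a
subgroup $SL_2(4)$ that contains $\Aut_B(F_i)$ and acts naturally on $F_i$. Also
$H^1(G_i,-)$ vanishes on $F_i$ and on its dual. Unless $K=J_3$, some $G_i$ is $A_7$.
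\item[(d)] If $K=J_3$, then $P:=O_2(C_K(t))\cong2^{1+4}_-$, and
$\Out_K(P)\cong A_5$ is irreducible on $P/\gen{t}$. Moreover
$P/\gen{t}=J(T/\gen{t})$, $Z\leq P$, $T=PB$ and $C_{T^*}(P/\gen{t})=P$.
\end{enumerate}
\end{lemma}

Whenever $\K\in\Sp$, the letters $K,T,B,Z,t$ have this meaning for $\K$, and they
inherit any prime or subscript on $\K$.

By \cite{GH}, the simple groups with a Sylow $2$-subgroup between $B$ and $T^*$ are
as follows: $L_3(4)$ for $B$; $J_2$ and $J_3$ for $B\gen{u}$; $Ly$ for $T^*$; and
$M_{22}$, $M_{23}$, $McL$, $L_4(q)$ ($q\equiv5\bmod8$) and $U_4(q)$
($q\equiv3\bmod 8$) for $B\gen{f}$. Among these, $A_7$ occurs as the automizer of
some $F_i$ only in $M_{23}$, $McL$ and $Ly$. In $J_2$ the automizers of the $F_i$
are solvable. Each of our four groups is determined in this list by its fusion
system \cite{OV}.

\begin{lemma}\label{L:recog}
Let $\E$ be saturated over $T'$, where $B\leq T'\leq T^*$. Assume for $i=1,2$ that
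$\Aut_\E(F_i)$ has a subgroup $A^{(i)}$, isomorphic to $A_7$ or $SL_2(4)$, that
contains $\Aut_B(F_i)$ and is transitive on $F_i^\#$. Assume also that some
$A^{(i)}$ is $A_7$, or else that $P\leq T'$ and $5$ divides $|\Aut_\E(P)|$. Then
$E(\E)\in\Sp$.
\end{lemma}
\begin{proof}
A nontrivial strongly closed subgroup meets $Z$, so it contains $F_1F_2=B$. If
$O_2(\E)\neq1$, then $Z=[J(O_2(\E)),J(O_2(\E))]$ is strongly closed, which is
impossible. So $E(\E)$ is a direct product of simple systems over a group $T''$
with $J(T'')=B$. As $B$ is indecomposable, $E(\E)$ is simple, and by (R4) it
belongs to one of the groups just listed. Its automizer of $F_i$ is normal in
$\Aut_\E(F_i)$ and contains $\Aut_B(F_i)$, so it contains $A^{(i)}$. This settles
the first case. In the second, an automorphism of order $5$ is irreducible on
$P/\gen{t}$, so $T''\geq PB=B\gen{u}$. The group is then $J_3$ or $Ly$.
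\end{proof}

\begin{lemma}\label{L:rank}
Let a $2$-group $N$ permute the triples $(N_i,C_i,B_i)$ of subgroups,
$1\leq i\leq n$, with $N_i$ the stabilizer of $i$. Suppose that $C_i$ and $B_i$ are
normal in $N_i$, that $B_j\leq C_i$ for $j\neq i$, and that some embedding
$N_i/C_i\to T^*$ maps $B_i$ isomorphically onto $B$. Put $Q_0=\bigcap_iC_i$. Then
$m(N)=m(Q_0)+4n$ and $J(N)=J(Q_0)\times B_1\times\dots\times B_n$.
\end{lemma}
\begin{proof}
The product $Q_0B_1\cdots B_n$ is direct and has rank $m(Q_0)+4n$. Let
$A\in\A(N)$. On an $A$-orbit of length $2^k$ the group $A\cap C_i$ does not depend
on $i$, and it has index at most $2^{k+4}$ in $A$. Since $k+4\leq4\cdot2^k$, with
equality only for $k=0$, we get $m(A)\leq m(Q_0)+4n$. Equality forces $A$ to fix
each $i$ and to have image of rank $4$ in each $N_i/C_i$. Hence
$A\leq\bigcap_iC_iB_i=Q_0B_1\cdots B_n$.
\end{proof}

\begin{lemma}\label{L:real}
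Let $\K_1,\dots,\K_n$ be the $\Sp$-components of $\F$, and $\LL$ their product.
\begin{enumerate}
\item[(a)] $\LL S=\F_S(G)$ for a finite group $G=(K_1\times\dots\times K_n)S$ in
which $S$ is Sylow and permutes the $K_i$, and $\K_i=\F_{T_i}(K_i)$.
\item[(b)] $C_S(\K_i)=C_S(K_i)$.
\item[(c)] If $Z_0\leq Z(\F)$, then $\F/Z_0$ also has exactly $n$ $\Sp$-components.
\end{enumerate}
\end{lemma}
\begin{proof}
By (R1), $\LL S=\F_S(G)$ for some $G$, and we may take $O(G)=1$. The fusion system
of $O^2(G)$ is $\LL$, so $O_2(O^2(G))=1$. By (R3), the normal closures $K_i$ of the
$T_i$ in $O^2(G)$ commute, and their product is direct. As $\K_i$ is simple, it is
the fusion system of $K_i$, and $K_i$ is simple. The list above identifies $K_i$.
By (C2) we may replace $G$ by $K_1\cdots K_nS$, which proves (a).

We have $C_S(K_i)\leq C_S(\K_i)\leq C_S(T_i)=C_S(K_i)\times\gen{t_i}$ and
$t_i\notin C_S(\K_i)$, giving (b). A central extension of the fusion system of a
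finite group comes from a central extension of the group \cite[\S6]{BCGLO}. So
Lemma~\ref{L:spor}(a) shows that a quasisimple system with a central quotient in
$\Sp$ is itself in $\Sp$. Now (c) follows from (C5).
\end{proof}

\section{Preliminary lemmas}

As in \cite{AFSCT}, we must allow subgroups that are not fully centralized. For
$X\leq S$, let $\CC(X)$ be the set of subsystems $\K\in\Sp$ of $C_\F(X)$ such that
$\K^\phi$ is a component of $C_\F(X^\phi)$ for some $\phi\in\Hom_\F(XT,S)$ with
$X^\phi$ fully centralized. Let $c(X)=c_\F(X)$ be the number of $\Sp$-components
in the centralizer of a fully centralized conjugate of $X$. Thus $c$ is constant
on $\F$-classes. We write $\CC(x)$ and $c(x)$ when $X=\gen{x}$.

\begin{lemma}\label{L:local}
Let $\K\in\CC(X)$.
\begin{enumerate}
\item[(a)] If $\phi\in\Hom_\F(XT,S)$, then $\K^\phi\in\CC(X^\phi)$. If $X^\phi$ is
fully centralized, then $\K^\phi$ is a component of $C_\F(X^\phi)$.
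\item[(b)] If $\K'\in\CC(X)$ and $T\cap T'\neq1$, then $\K'=\K$.
\item[(c)] Let $XT\leq N\leq N_S(X)\cap N_S(T)$. There is a finite group $KN$ with
Sylow subgroup $N$, such that $K\norm KN$, $\K=\F_T(K)$ and $\F_N(KN)\leq\F$. For
$X\leq Y\leq N$, we have $\K\leq C_\F(Y)$ if and only if $[K,Y]=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
An $\F$-isomorphism between fully centralized subgroups extends to an isomorphism
between their centralizer systems. This and (C1) give (a). For (b) and (c), move
$X$ by a member of $\AAA(X)$, and apply (C3) and Lemma~\ref{L:real} to $N_\F(X)$.
\end{proof}

The substance of Theorem~\ref{T:main} is that every saturated $2$-fusion system
$\F$ has the following property:
\begin{equation}\tag{$*$}
\text{if $c_\F(X)>0$ for some $X\leq S$, then $\F$ has an $\Sp$-component.}
\end{equation}

\begin{proposition}\label{P:orbits}
Let $X\leq S$. Then $\K_\OO\in\CC(X)$ for each untwisted $X$-orbit $\OO$ of
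$\Sp$-components of $\F$. If every saturated subsystem of $\F$ satisfies $(*)$,
then these are all the members of $\CC(X)$, and $c(X)$ is their number.
\end{proposition}
\begin{proof}
Take $\LL$ and $G$ as in Lemma~\ref{L:real}, and put $K_0=K_1\cdots K_n$ and
$T_0=T_1\cdots T_n$. For untwisted $\OO$, the diagonal $\K_\OO$ is the fusion system
of the centralizer of $X$ in the product of the groups $K_i$ belonging to $\OO$.
Hence morphisms in $\LL S$ defined on $XC_{T_0}(X)$ preserve the number of
untwisted orbits and carry diagonals to diagonals. The same is clear for morphisms
in $N_\F(T_0)$. By (C2) we may therefore assume that $X$ is fully normalized.

By (C2) and (C3), the components of $N_\LL(X)$ are those of $C_{\LL X}(X)$, and so
those of the fusion system of $C_{K_0}(X)$. This group is a direct product, with
one factor isomorphic to $C_{K_i}(N_X(K_i))$ for each orbit. An untwisted orbit
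contributes the component $\K_\OO$. Any other orbit contributes a factor
$C_{K_i}(A)$, with $A$ a nontrivial $2$-subgroup of $\Aut(K_i)$. If its fusion
system had an $\Sp$-component, then $A$ would centralize a copy of $B$ inside that
component. As $J(T^*)=B$ and $C_{T^*}(B)=Z$, the group $A$ would lie in the
component and be central there, which is absurd. So the $\Sp$-components of
$N_\LL(X)$ are the diagonals. They are components of $N_\F(X)$, proving the first
statement.

Let $\M$, over $T_\M$, be the product of the other components of $\F$, and let
$\K\in\CC(X)$. By (C3), $T\leq C_{T_0}(X)\times C_{T_\M}(X)$. As $T$ is nonabelian,
(C1) shows that $\K$ is a component of $N_\LL(X)$ or of $N_\M(X)$. In the second
case $c_{\M X}(X)>0$, although $\M X$ has no $\Sp$-component. This is excluded by
$(*)$.
\end{proof}

Suppose $X\norm Y$ and $X$ is fully normalized. A conjugate of $Y$ under $N_\F(X)$
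that is fully centralized in $N_\F(X)$ is fully centralized in $\F$, with the same
centralizer system. So $\CC(Y)$ and $c(Y)$ may be computed in $N_\F(X)$.

\begin{lemma}\label{L:up}
If $\K\in\CC(X)$, $X\leq Y$ and $\K\leq C_\F(Y)$, then $\K\in\CC(Y)$.
\end{lemma}
\begin{proof}
By induction on $|Y:X|$ we may assume that $X\norm Y$, and then that $X$ is fully
normalized. Apply Proposition~\ref{P:orbits} in $N_\F(X)$ to the untwisted
$Y$-orbit $\{\K\}$.
\end{proof}

\section{The wreath product case}

This section is devoted to the following result, which needs no inductive
hypothesis.

\begin{proposition}\label{P:wreath}
Let $x$ be a fully centralized involution, $U=C_S(x)$, and $\K$ an $\Sp$-component
of $C_\F(x)$ with $C_U(\K)=\gen{x}$. Put $R=\gen{x}\times B$, and assume that $x$
is conjugate to $xt$ under $\Aut_\F(R)$. Then $c(B_1)>0$ for some subgroup
$B_1\cong B$ of $S$.
\end{proposition}

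Here $F^*(C_\F(x))=\gen{x}\times\K$, so by (R2) the system $C_\F(x)$ is realized
by a group $C=KU$. The group $U/\gen{x}$ embeds in $T^*$. Thus $R=J(U)$ and
$\A(U)=\{E_1,E_2\}$, where $E_i=\gen{x}\times F_i$. Every conjugate of $E_i$ can be
mapped into $U$ together with its centralizer, so $E_i$ is $\F$-centric.

A morphism $t\mapsto x$ would extend to an automorphism of $U$, whereas $t\in[R,R]$
and $x\notin[R,R]$. So $x\notin t^\F$, and the conjugates of $x$ in $R$ are exactly
the involutions in $R-B$. In particular $\Aut_\F(R)$ normalizes $B$, and
$\Aut_\F(E_i)$ normalizes $F_i$.

We may replace $x$ and $\K$ by their images under any morphism defined on $U$. We
do so three times, to make $R$ and then the groups $\tR$ and $\tB$ below fully
normalized. Since $U\leq N_S(R)\leq N_S(\tR)\leq N_S(\tB)$, no step undoes an
earlier one.

The first lemma is a variant of \cite[Lemmas~3.2 and~6.4]{LR}. Fix $i$ and write
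$E,F,G$ for $E_i,F_i,G_i$. Let $\alpha\in\AAA(E)$, let $M$ be a model for
$N_\F(E^\alpha)$, and regard $N_S(E)$ as a subgroup of $M$ by way of $\alpha$. The
group $C_M(x)$ is a model for $N_{C_\F(x)}(E)$, and so is $N_C(E)/O(N_C(E))$. Hence
$L:=O^2(C_M(x))$ is an extension of $F$ by $G$, with Sylow subgroup $B\gen{f}$ or
$B$ as in Lemma~\ref{L:spor}(c).

\begin{lemma}\label{L:Y}
We have $C_M(F)=Y\gen{x}$, where $Y$ is elementary abelian of order $2^8$,
$L$-invariant, and $C_Y(x)=[Y,x]=F$. Also $C_Y(B)=[Y,B]$ has order $16$, and it
equals $C_Y(b)$ for each $b\in B-F$.
\end{lemma}
\begin{proof}
The orbit of $x$ under $\Aut_\F(R)$ is $xZ$. The stabilizer of $E$ in this group
has index at most $2$, so it moves $x$. As $G$ is transitive on $F^\#$, the orbit of
$x$ under $\Aut_\F(E)$ is $xF$. Therefore $|\Aut_\F(E)|$ is $16|G|$ or $32|G|$, and
$GL_4(2)\cong A_8$ has no subgroup of either order. So $\Aut_\F(E)$ is not faithful
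on $F$. Put $X=C_M(F)$. Since $G$ is irreducible on $F$, commutation with $x$ is an
isomorphism $X/E\to F$ of $G$-modules.

Squaring in $X/F$ defines a $G$-invariant quadratic form on $X/E$. This form has a
nonzero singular vector, so it is zero by transitivity. Thus $X/F$ is elementary
abelian, and by Lemma~\ref{L:spor}(c) it contains an $L$-invariant complement $Y/F$
to $E/F$. The subgroup $SL_2(4)$ of $G=YL/Y$ has an element of order $3$ without
fixed points on $Y$. By Higman's theorem \cite[Theorem~8.2]{Hi}, $Y$ is then
elementary abelian and a direct sum of two natural $SL_2(4)$-modules. The last
assertion follows because $B/F$ is Sylow in this $SL_2(4)$.
\end{proof}

The group $C_Y(B)$ induces on $R$ the four automorphisms $x\mapsto xz$ ($z\in Z$)
that centralize $B$. These form a normal $2$-subgroup of $\Aut_\F(R)$, so they are
induced by $N_S(R)$. Hence $C_{N_S(R)}(B)$ has order $32$. It normalizes $E$, so it
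is identified in $M$ with $\gen{x}C_Y(B)$. Let $\tZ$ be its unique elementary
abelian subgroup of order $16$. Then $\tZ$ corresponds to $C_Y(B)$ for both values
of $i$, and $C_{\tZ}(x)=[\tZ,x]=Z$.

Put $\tR=R\tZ$. The group $\tZ B$ has rank $6$, while an elementary abelian
subgroup of $\tR$ outside $\tZ B$ meets $\tZ$ within $Z$ and has rank at most $5$.
So $\tZ B=J(\tR)$ and its center $\tZ$ are characteristic in $\tR$. Define
\[
\tB=\{g\in N_S(\tR)\mid g\text{ centralizes $\tZ$ and $\tZ B/\tZ$}\}.
\]
The elements of $\Aut_\F(\tR)$ with this property form a normal $2$-subgroup, which
is therefore $\Aut_{\tB}(\tR)$. It follows that every $\F$-automorphism of $R$
extends to $\tR$, and then to $\tB\gen{x}$. We lift $D$ in this way to a group of
$\F$-automorphisms of $\tB\gen{x}$ that fix $x$ and normalize $\tB$.

\begin{lemma}\label{L:product}
There are $D$-invariant subgroups $B_1\cong B_2\cong B$ with $\tB=B_1\times B_2$,
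$B_1^x=B_2$ and $C_{\tB}(x)=B$. Each $E_i$ is fully normalized, and the group $Y$
of Lemma~\ref{L:Y}, taken with $\alpha=1$, is $Y_i:=C_{\tB}(F_i)$.
\end{lemma}
\begin{proof}
In $M$, the group $Y$ normalizes $\tR$ and centralizes $\tZ$ and $\tZ B/\tZ$. By the
extension axiom, $\alpha^{-1}|_{\tR^\alpha}$ extends to $\tR^\alpha Y$ and carries
$Y$ to a subgroup $Y_i$ of $\tB$. As $|Y_iN_U(E_i)|=|M|_2$, the group $E_i$ is fully
normalized, and we may take $\alpha=1$ and $Y=Y_i$.

We have $C_{\tB}(x)=B$, because $C_U(B/Z)=R$ and $x\notin\tB$. The conjugates of $x$
under $\tB$ lie in $x\tZ B$. For $z\in\tZ$ and $b\in B$, the element $xzb$ is an
involution if and only if $[z,x]=b^2$, so this coset contains $64$ involutions.
Thus $|\tB|\leq2^{12}$. Since $Y_1\cap Y_2$ centralizes $B$, it is $\tZ$, and
$\tB=Y_1Y_2$. It follows that $Y_i=C_{\tB}(F_i)=C_{\tB}(F_i\tZ)\norm\tB$ and
$[Y_1,Y_2]\leq\tZ$.

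As $Y_i/F_i\cong F_i$ under $D$, we have $Y_i=\tV_i\times\tZ$, where $\tV_i\geq V_i$
and $\tZ$ are the homogeneous components for $D$. Choose generators $d_1,d_2$ of $D$
that agree on $Z$, with $d_i$ trivial on $V_{3-i}$. Make $\tV_1$, $\tV_2$, $\tZ$ into
$2$-dimensional $\FF_4$-spaces by letting a generator of $\FF_4^\times$ act as $d_1$,
$d_2$, $d_1$ respectively. The commutator map $\tV_1\times\tV_2\to\tZ$ is then
$\FF_4$-bilinear.

Let $s$ be one of $f,u$ that lies in $T$, and choose $e_i\in V_i^\#$ with
$\{e_1,e_2\}$ invariant under $s$. By Lemma~\ref{L:Y}, the maps $v\mapsto[v,e_2]$ and
$w\mapsto[e_1,w]$ are isomorphisms from $\tV_1$ and $\tV_2$ onto $\tZ$. Write $\tZ$
additively and define a product on it by
\[
[v,e_2]\cdot[e_1,w]=[v,w].
\]
This makes $\tZ$ a $2$-dimensional $\FF_4$-algebra with identity $1=[e_1,e_2]$, so it
is commutative and associative. The element $x$ acts as an algebra automorphism
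with fixed ring $Z=\FF_4\cdot1$. The element $s$ preserves or reverses products, so
it acts as a ring automorphism. It has order $2$, commutes with $x$, and is
nontrivial on $Z$.

Choose $a\in\tZ$ with $a^x=a+1$. Then $a^s+a$ is fixed by $x$ and $s$, so it is $0$
or $1$. Hence $a^2+a$ is also fixed by $x$ and $s$, and is $0$ or $1$. The
polynomials $\xi^2+\xi$ and $\xi^2+\xi+1$ each have two distinct roots in $\FF_4$.
Thus $\tZ\cong\FF_4\times\FF_4$, and $x$ interchanges the two factors $Z_1,Z_2$. Let
$\tV_i=V_i^1\times V_i^2$ be the corresponding decomposition, and set
$B_k=V_1^kV_2^kZ_k$. Then $\tB=B_1\times B_2$ and $B_1^x=B_2$, so
$B_k\cong C_{\tB}(x)=B$.
\end{proof}

\begin{lemma}\label{L:S}
We have $\tB=J(S)$, and $\Aut_\F(\tB)$ permutes $\{B_1,B_2\}$. There is an embedding
of $S$ in $T^*\wr C_2$ that takes $B_1$ and $B_2$ to the two copies of $B$. The
stabilizer $S_1$ of $B_1$ in $S$ contains $T$.
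\end{lemma}
\begin{proof}
Let $N_0$ be the centralizer of $\tB/\tZ$ in $N_S(\tB)$. All involutions in $x\tB$
are conjugate under $\tB$, so $C_{N_0/\tB}(x)$ is covered by $C_{N_0}(x)=B$. Hence
$N_0=\tB$. So $\tB$ is centric, and if $H$ is a model for $N_\F(\tB)$, then $H/\tB$
is faithful on $\tB/\tZ$.

The four groups $V_i^k\tZ$ are the intersections of order $2^6$ of pairs of members
of $\A(\tB)$. Two of them fail to commute exactly when they are distinct and have
the same $k$. So $H$ permutes them, and $H/\tB$ embeds in $\Delta\wr C_2$. Regard $D$
as a subgroup of $H$, and let $D^*$ be a Sylow $3$-subgroup containing it. Then
$D^*$ is abelian and $\tB D^*\norm H$. Since $C_{\tB}(D)=1$, the group $N_H(D^*)$ is a
complement to $\tB$. Each $V_i^k$ is the unique $D$-invariant complement to $\tZ$ in
$V_i^k\tZ$, hence the unique $D^*$-invariant one. So $N_H(D^*)$ permutes the $V_i^k$.
Thus $H$ permutes $\{B_1,B_2\}$ and embeds in $(B\rtimes\Delta)\wr C_2$. By
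Lemma~\ref{L:rank}, $J(N_S(\tB))=\tB$, and therefore $N_S(\tB)=S$.

Suppose that $s\in\{f,u\}\cap T$ interchanges $B_1$ and $B_2$. Then $x'=xs$
normalizes both, and acts on $B_1$ as $s$ acts on $B$. So $C_S(x')$ contains
$\gen{x'}\times(C_B(s)\wr C_2)$. As $x'$ is conjugate to $xt$, and so to $x$, the group
$D_8\wr C_2$ or $Q_8\wr C_2$ embeds in $U/\gen{x}$, and hence in $T^*$. But
$D_8\wr C_2$ has more than two elementary abelian subgroups of order $16$, and
$Q_8\wr C_2$ has rank $2$ and order $|T^*|/2$. Both are impossible, so $T\leq S_1$.
\end{proof}

Write $\pi_1,\pi_2\colon S_1\to T^*$ for the two projections. They are injective on
$T$, and $C_S(B_1)=Z_1\times\ker\pi_1$.

\begin{lemma}\label{L:double}
Let $i\in\{1,2\}$ and $Y^k=Y_i\cap B_k$. Then the automizer of $Y^2$ in $C_\F(B_1)$
has a subgroup isomorphic to $[G_i,G_i]$ that contains $\Aut_{B_2}(Y^2)$ and is
transitive on $(Y^2)^\#$.
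\end{lemma}
\begin{proof}
Write $Y,F,G$ for $Y_i,F_i,G_i$, and let $G=L/F$ act on $Y$. Let $G_0\leq G$ be
generated by the images of $B$ and $D$, together with that of $f$ if $G\cong A_7$.
It has odd index, and it normalizes the complement $Y^1$ to $F$ in $Y$. By
Gasch\"utz's theorem, $F$ has a $G$-invariant complement $F'\cong F$, and $Y^1$ is the
graph of a $G_0$-homomorphism $F'\to F$. Restriction embeds $\End_{G_0}(F)$ in
$\End_D(Z)=\FF_4$, and its image is $\FF_2$ if $G\cong A_7$, because of $f$. Hence
$\End_{G_0}(F)=\End_G(F)$. So $Y^1$ and $Y^2=(Y^1)^x$ are $G$-invariant.

Let $A^k\leq\Aut_\F(Y)$ be generated by the $G$-conjugates of $\Aut_{B_k}(Y)$. It
centralizes $Y^{3-k}$, and acts on $Y^k\cong F$ as the simple group $[G,G]$. All
conjugates of $Y$ lie in $\A(\tB)$, so $Y$ is centric. Take a model for the
normalizer of a fully normalized conjugate of $Y$, and regard $\tB$ as a subgroup
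of it by way of a member of $\AAA(Y)$. Let $L_k$ be $O^2$ of the preimage of $A^k$.
Then $L_k$ is perfect, $[Y,L_k]=Y^k$ and $[L_1,L_2]\leq Y$. The three subgroups lemma
gives $[L_1,L_2]\leq Y^1\cap Y^2=1$. Finally $B_1\leq L_1Y^2$, and the $D$-modules
$B_1/Y^1$ and $Y^2$ have no common composition factor, so $B_1\leq L_1$. Thus $L_2$
centralizes $B_1$ and induces the required group on $Y^2$.
\end{proof}

\begin{lemma}\label{L:J3}
Suppose $K=J_3$. Then $\ker\pi_1$ has a subgroup $P_2$, mapped onto $P$ by $\pi_2$,
such that $C_\F(B_1)$ contains an automorphism of $Z_1P_2$ of order $5$.
\end{lemma}
\begin{proof}
Write $t=t_1t_2$ with $t_k\in Z_k$, and put $W=\gen{t_1,t_2}$. Then $W\norm S$ and
$C_S(W)=S_1$. Put $P^+=\gen{x}WP$, the central product of $\gen{x}W\cong D_8$ and $P$.

We may assume that $P^+$ is fully normalized in $N_\F(W)$. Indeed, let $\beta$ be a
morphism in $N_\F(W)$, defined on $N_S(P^+)\geq U$, that achieves this. Then
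$T^\beta\leq S_1$ and $x^\beta\notin S_1$. So $C_{\tB}(x^\beta)\cong B$, and this group
lies in $J(U^\beta)=R^\beta$. Its involutions have centralizers of rank $8$, so they
are not conjugate to $x$. Hence $C_{\tB}(x^\beta)=B^\beta$. These are the only
relations between $(x,\K)$ and $\tB$ used below.

The group $\gen{x}\times P$ is centric in $C_\F(x)$, and so in $\F$. Each element of
$\Aut_K(P)$ acts on it, fixing $x$ and commuting with conjugation by $t_1$. It
therefore extends to $P^+$. The extension normalizes $C_{P^+}(P)=\gen{x}W$ and fixes
$x$, so it normalizes $W$.

Let $\tP$ consist of the elements of $N_S(P^+)$ that centralize $W$ and $WP/W$.
Since $WP=C_{P^+}(W)$, the elements of $\Aut_{N_\F(W)}(P^+)$ with this property form
a normal $2$-subgroup, which is $\Aut_{\tP}(P^+)$. So our automorphisms extend
further to $\tP\gen{x}$. The homomorphism $\tP\to WP/W$ given by $g\mapsto[x,g]W$ has
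$WP$ in its kernel, and is nontrivial on $Z_1\leq\tP$. Its image is invariant under
$A_5$, so it is onto. Thus $|\tP|\geq2^{10}$.

Now $\pi_k(T)$ contains $B$ and is isomorphic to $B\gen{u}$, so it is $B\gen{u}$. By
Lemma~\ref{L:spor}(d), $\pi_k(P)=P$ and $\pi_k(\tP)\leq C_{T^*}(P/\gen{t})=P$. Comparing
orders, $\tP=P_1\times P_2$, where $P_k\leq\ker\pi_{3-k}$ and $\pi_k(P_k)=P$. In
particular $\tP\norm S$ and $C_S(\tP)=W$. Let $M'$ be a model for $N_\F(\tP)$.

The set $P_1W\cup P_2W$ consists of the elements of $\tP$ with centralizer of index
at most $2$, so $M'$ permutes $\{P_1W,P_2W\}$. By the above, $M'$ has a subgroup that
normalizes $P$, $P_1W$ and $P_2W$ and induces $A_5$ on $PW/W$, hence also on $P_2W/W$.
It normalizes $C_{M'}(P_1W)$. This last group contains $B_2$, which induces a Sylow
$2$-subgroup of that $A_5$ on $P_2W/W$. So $C_{M'}(P_1W)$ contains an element $g$ of
order $5$ that is nontrivial on $P_2W/W$. We have
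$[B_1,g]\leq C_{M'}(P_1W)\cap C_{M'}(P_2W)=W$, and $g$ centralizes $W$. By coprime
action $g$ centralizes $B_1$. It normalizes $Z_1P_2W=Z_1P_2$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:wreath}]
A member of $\AAA(B_1)$ is defined on $\tB$, so it maps $B_1$ to $B_1$ or $B_1^x$.
Hence $B_1$ is fully normalized. Using $\pi_2$, view $C_\F(B_1)/Z_1$ as a saturated
system over a group between $B$ and $T^*$. By Lemmas~\ref{L:double} and~\ref{L:J3}
it satisfies the hypotheses of Lemma~\ref{L:recog}, so it has an $\Sp$-component.
By Lemma~\ref{L:real}(c), so does $C_\F(B_1)$.
\end{proof}

\section{A minimal counterexample}\label{S:min}

Until the proof of $(*)$ is complete, let $\F$ be a counterexample to $(*)$, with
first $|S|$ and then the number of morphisms as small as possible.

\begin{lemma}\label{L:induct}
Let $X\leq S$, and let $x\in Z(X)$ be an involution with $|\CC(x)|=c(x)$. Then
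$\CC(X)$ consists of the diagonals of the untwisted $X$-orbits on $\CC(x)$, and
$c(X)$ is their number.
\end{lemma}
\begin{proof}
Suppose $Z_0=Z(\F)\neq1$. By Lemma~\ref{L:up}, $c(Y)>0$ for some fully normalized
$Y\geq Z_0$. By Lemma~\ref{L:real}(c), $N_\F(Y)/Z_0=N_{\F/Z_0}(Y/Z_0)$ has an
$\Sp$-component. By minimality so does $\F/Z_0$, and hence so does $\F$. This
contradiction shows that $Z(\F)=1$.

We may now assume that $x$ is fully centralized. Then $C_\F(x)\neq\F$, so all its
saturated subsystems satisfy $(*)$. Apply Proposition~\ref{P:orbits} in $C_\F(x)$.
\end{proof}

Let $\mu\geq1$ be the largest rank of a subgroup $Q$ with $c(Q)>0$.

\begin{lemma}\label{L:terminal}
If $\K\in\CC(Q)$ and $m(Q)=\mu$, then $\K\in\CC(X)$ whenever $1\neq X\leq Q$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:up} it suffices to treat $X$ of order $2$. First let $z\in Z(Q)$ be an
involution. After conjugation $z$ is fully centralized, and $\K=\K_\OO$ for an
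untwisted $Q$-orbit $\OO=\{\K_1,\dots,\K_k\}$ on $\CC(z)$. Let $Q_1$ be the kernel of
$Q$ on $\OO$. Then $m(Q/Q_1)\leq k/2$, and
$\K_1\in\CC(Q_1\times T_2\times\dots\times T_k)$ by Lemma~\ref{L:up}. So
$\mu\geq\mu-k/2+4(k-1)$. Thus $k=1$ and $\K\in\CC(z)$.

Call an involution $y\in Q$ \emph{bad} if $\K\notin\CC(y)$. Suppose one exists, and
choose it with $Y=C_Q(y)$ of largest order. Then $z\in Y<Q$, and $\K$ lies in both
$\CC(\gen{y,z})$ and $\CC(Y)$. Conjugate $YT$ so that $y$ becomes fully centralized.
Then $\K=\K_\OO$, where $\OO\subseteq\CC(y)$ is an orbit of both $\gen{y,z}$ and $Y$.
As $y$ is bad, $\OO=\{\K_1,\K_2\}$ has length $2$. The kernel $Y_1$ of $Y$ on $\OO$
has index $2$. Every involution $v\in Y_1$ is bad, since otherwise
$\K\in\CC(\gen{y,v})$ and $\OO$ would be an orbit of $\gen{y,v}$.

Since $\K_1\in\CC(\gen{y}\times T_2)$, we have $\mu\geq5$. So $Q$ does not have
maximal class, and therefore $|Y|\geq8$. Back in $Q$, choose $Y^+$ with $|Y^+:Y|=2$,
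and $g\in Y^+-Y$. Then $Y_1\cap Y_1^g$ is a nontrivial normal subgroup of $Y^+$. It
contains a bad involution centralized by $Y^+$, contrary to the choice of $y$.
\end{proof}

For $R\leq S$ with $m(R)=\mu+4$, let $\Sigma(R)$ be the set of pairs $(\K,Q)$ such
that $\K\in\CC(Q)$ and $R=Q\times B$, where $B=J(T)$. For such a pair $m(Q)=\mu$, and
$T$ normalizes $R$.

\begin{lemma}\label{L:commute}
If $(\K,Q)$ and $(\K',Q')$ are distinct members of $\Sigma(R)$, then
$\K\leq C_\F(QT')$.
\end{lemma}
\begin{proof}
Let $\pi\colon R\to B$ be the projection with kernel $Q$. Then $B$ is the product of
the commuting subgroups $\pi(B')$ and $\pi(Q')$. Noncentral elements of $B$ have
abelian centralizers, so one of these two subgroups lies in $Z$.

\emph{Case 1: $\pi(B')\leq Z$.} Then $\pi(Q')=B$ and $[B,B']=1$, so $Z'\leq Q$ and
$Z\leq Q'$. By Lemma~\ref{L:terminal}, $\K\in\CC(Z')$ and $\K'\in\CC(Z)$. The group
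$N=\gen{R,T,T'}$ normalizes $Z$ and $Z'$, and so it normalizes $T$ by
Lemma~\ref{L:local}(b). Form $KN$ as in Lemma~\ref{L:local}(c), with $X=Z'$. There
$Q$ centralizes $K$. As $T'$ centralizes $Q'$ and $\pi(Q')=B$, we get
$T'\leq C_N(K)\times Z$.

Let $\theta\in N_K(B)$ induce an automorphism of order $3$ on $Z$. It acts as an
$\F$-automorphism of $C_N(K)\times Z$ that centralizes $Z'$. So
$(\K')^\theta\in\CC(Z)$, and $(\K')^\theta=\K'$ by Lemma~\ref{L:local}(b). Thus
$[T',\theta]\leq T'\cap Z\leq T'\cap Q'=1$. Hence $T'\leq C_N(K)$, as required.

\emph{Case 2: $\pi(Q')\leq Z$.} We derive a contradiction. Here $B$ centralizes $Q'$,
so $B\leq Z(Q')\times B'$ and $Z=Z'$. Suppose $X=Q\cap Q'\neq1$. Then
$\K,\K'\in\CC(X)$, so $\K=\K'$. Lemma~\ref{L:local}(c), with $N=RT$, gives
$Q=C_R(K)=Q'$. But the pairs are distinct. So $Q\cap Q'=1$, and $Q'$ embeds in $Z$.
It follows that $\mu\leq2$ and that $Z(R)=Q\times Z=Q'\times Z$ is elementary abelian.

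Extend the elements of $\Aut_\K(B)$ and $\Aut_{\K'}(B')$ to $\F$-automorphisms of
$R$ that centralize $Q$ and $Q'$ respectively. Both groups induce $GL(Z)$ on $Z$. Let
$\Lambda$ be the set of $\lambda\in\Hom(Q,Z)$ such that some element of $\Aut_\F(R)$
centralizes $Z$ and maps each $q\in Q$ to $qq^\lambda$. It is an additive group,
closed under composition with $GL(Z)$, and hence with $\End(Z)$. Choose $\theta$ and
$\theta'$ in the two groups inducing the same automorphism of order $3$ on $Z$.
Then $\theta^{-1}\theta'$ gives a member of $\Lambda$ with kernel $Q\cap Q'=1$.
Therefore $\Lambda=\Hom(Q,Z)$.

Fix $x\in Q^\#$. Two components in its centralizer would force $\mu\geq5$, so
$c(x)=1$ and $\CC(x)=\{\K\}$. If $|Q|=4$, then a member of $\Lambda$ with kernel
$\gen{x}$ gives a conjugate $Q''\neq Q$ of $Q$ with $x\in Q''\leq R$. As $c(Q'')>0$,
Lemma~\ref{L:induct} yields $\K\leq C_\F(Q'')$. But then $Q''\leq C_R(K)=Q$ by
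Lemma~\ref{L:local}(c). So $Q=\gen{x}$ and $\mu=1$, and $x^\delta=xt$ for some
$\delta\in\Aut_\F(R)$.

After conjugation $x$ is fully centralized. Put $U=C_S(x)$ and $Q^*=C_U(\K)$, a
group of rank $1$. Then $R=J(U)$ by Lemma~\ref{L:rank}. Every conjugate of $R$ can be
mapped into $U$ together with its centralizer, so $R$ is fully centralized. Thus
$\delta|_{Z(R)}$ extends to an automorphism of $C_S(R)=Q^*\times Z$. In this group
$xt$ is not a square, so neither is $x$, and $Q^*=\gen{x}$. Now
Proposition~\ref{P:wreath} gives $\mu\geq4$, a contradiction.
\end{proof}

Choose $R$ of largest order subject to $R=J(R)$, $m(R)=\mu+4$ and
$\Sigma(R)\neq\varnothing$. Such groups exist, since by Lemma~\ref{L:terminal} we may
take $Q$ elementary abelian. Write $\Sigma(R)=\{(\K_i,Q_i)\mid1\leq i\leq n\}$. By
Lemma~\ref{L:commute} the $\K_i$ are distinct and the $T_i$ commute. Put
$\Sigma=\{\K_1,\dots,\K_n\}$.

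The group $N=N_S(R)$ permutes these pairs. Let $N_i$ be the stabilizer of the $i$th
one; it contains $R$ and every $T_j$. Form $K_iN_i$ by Lemma~\ref{L:local}(c) with
$X=Q_i$, and put
\[
C_i=C_{N_i}(K_i),\qquad Q_0=\bigcap_iC_i,\qquad T_0=T_1\times\dots\times T_n.
\]
Thus $C_i$ is the largest subgroup $Y$ of $N_i$ with $Q_i\leq Y$ and
$\K_i\leq C_\F(Y)$. So $N$ permutes the $C_i$, and $T_j\leq C_i$ for $j\neq i$. Also
$C_i\cap R=Q_i$ and $\K_i\in\CC(C_i)$, so $m(C_i)=\mu$. By Lemma~\ref{L:terminal},
\begin{equation}\label{E:Ci}
\K_i\in\CC(X)\quad\text{whenever }1\neq X\leq C_i.
\end{equation}
Moreover, if $1\neq X\leq C_i$ and $X\norm Y\leq N_i$, then
\begin{equation}\label{E:Ci2}
\K_i\leq C_\F(Y)\quad\text{if and only if}\quad Y\leq C_i.
\end{equation}
Indeed, by Lemma~\ref{L:local}(c), the subgroups $Y$ between $X$ and $N_{N_i}(X)$
with $\K_i\leq C_\F(Y)$ have a largest member. It contains $N_{C_i}(X)$, lies in
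$C_{N_i}(T_i)=C_i\times\gen{t_i}$, and omits $t_i$.

\begin{lemma}\label{L:JS}
We have $N=S$ and $R=J(S)=J(Q_0)\times B_1\times\dots\times B_n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:rank}, $J(N)=Q\times B_1$, where
$Q=J(Q_0)\times B_2\times\dots\times B_n\leq C_1$. So $m(N)\leq\mu+4$, and therefore
$R\leq J(N)$ and $m(Q)=\mu$. By \eqref{E:Ci}, $(\K_1,Q)\in\Sigma(J(N))$. The choice of
$R$ gives $R=J(N)$. Hence $N_S(N)=N$, that is, $N=S$.
\end{proof}

\section{Fusion of involutions}

We keep the notation of Section~\ref{S:min}, and set
\[
W=\Omega_1(Z(RT_0))=W_0\times\gen{t_1,\dots,t_n},\qquad W_0=\Omega_1(Z(J(Q_0))).
\]
Then $W\norm S$. If $Q_0=1$, then $n\geq2$, as $C_1\neq1$. A morphism defined on
$RT_0$ normalizes $R=J(S)$, so it permutes the pairs $(\K_i,Q_i)$ and normalizes
$T_0$ and $W$. In particular, each element of $W$ has a fully centralized conjugate
in $W$.

For $X\leq S$, say that an $X$-orbit on $\Sigma$ \emph{counts} if $X\cap N_i\leq C_i$
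for its members $\K_i$. Let $\sigma(X)$ be the number of orbits that count. An orbit
that counts for $X$ is a union of orbits that count for any given subgroup of $X$.

\begin{lemma}\label{L:count}
\begin{enumerate}
\item[(a)] If $w\in W^\#$, then $\CC(w)=\{\K_i\mid w\in C_i\}$ and $c(w)=|\CC(w)|$.
\item[(b)] If $Z(X)\cap W\neq1$, then $\CC(X)$ consists of the diagonals of the
orbits that count, and $c(X)=\sigma(X)$.
\item[(c)] Let $y=y_0y_1\cdots y_n$ be an involution in $Z(X)$, with $y_0\in W_0$ and
$y_i\in T_i$. If $X\leq N_i$ whenever $y_i\notin\gen{t_i}$, then $c(X)=\sigma(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) we may assume that $w$ is fully centralized, since a member of $\AAA(w)$
permutes the pairs $(\K_i,Q_i)$. Let $\K\in\CC(w)$. Apply Lemmas~\ref{L:real}
and~\ref{L:rank} to $C_\F(w)$. They give $R=J(C_S(w))=Q\times B$ with $w\in Q$ and
$\K\leq C_\F(Q)$. By Lemma~\ref{L:up}, $(\K,Q)\in\Sigma(R)$. The converse is
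\eqref{E:Ci}. Part (b) follows from (a), Lemma~\ref{L:induct} and \eqref{E:Ci2}.

In (c), suppose $y_i\notin\gen{t_i}$. Then $X$ centralizes $y_i$, and $N_i$ is Sylow
in the centralizer of $t_i$ in $K_iN_i$. So there is $g\in K_i$ with $y_i^g=t_i$ and
$X^g\leq N_i$. Conjugation by $g$ centralizes $C_i$, and multiplies each element of
$X$ by an element of $T_i$. It therefore preserves $\sigma(X)$ as well as $c(X)$.
Doing this for each such $i$ reduces (c) to (b).
\end{proof}

\begin{lemma}\label{L:noswap}
Every $\F$-conjugate of an element of $W$ lies in $\bigcap_iN_i$.
\end{lemma}
\begin{proof}
Suppose that such a conjugate $r$ interchanges $\K_1$ and $\K_2$. Choose
$\phi\in\Hom_\F(C_S(r),S)$ with $w=r^\phi\in W$. Put $T_\Delta=C_{T_1T_2}(r)\cong T_1$.

Assume first that $Q_0\neq1$ or $n\geq3$. Then $r$ centralizes an involution
$z\in W\cap C_1\cap C_2$. The orbit $\{\K_1,\K_2\}$ counts for $\gen{r,z}$, so
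$T_\Delta$ is the Sylow group of a member of $\CC(\gen{r,z})$. Its image under $\phi$
is the diagonal of an orbit $\OO$ that counts for $\gen{w,z^\phi}$. Put
$y=t_1t_2\in T_\Delta$. By Lemma~\ref{L:count}, $n-2=c(y)=c(y^\phi)=n-|\OO|$. So
$|\OO|=2$, and $z^\phi$ interchanges its members. Now $\OO$ counts for
$\gen{w,(zy)^\phi}$ but not for $\gen{w,z^\phi,y^\phi}$, and it is an orbit of both.
Hence $c(\gen{r,zy})>c(\gen{r,z,y})$. However, the same orbits count for $\gen{r,zy}$
as for $\gen{r,z,y}$: the orbit $\{\K_1,\K_2\}$ counts for neither, and $y\in C_i$ for
$i>2$. This contradicts Lemma~\ref{L:count}(b).

So $Q_0=1$ and $n=2$. For each involution $s\in T_\Delta$ we have $c(s)=0$, and $rs$
is conjugate to $r$ under $T_1$.

Suppose $w=t_1t_2$. Then $c$ vanishes on all involutions of $\gen{r}\times T_\Delta$.
By \eqref{E:Ci}, the group $A=(\gen{r}\times T_\Delta)^\phi\cap N_1$ meets $C_1$
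trivially. It has order at least $|T_1|$, so it embeds in $T^*$ with index at most
$2$, with $w$ mapping into $Z$. Thus $w\in[A,A]$. But $\gen{w}$ is a direct factor
of $A$.

We may therefore assume $w=t_1$, so that $C_S(w)=N_1=N_2$. Let $F\in\A(T_\Delta)$. By
\eqref{E:Ci}, $F^\phi$ meets $C_1$ and $C_2$ trivially. As it has rank $4$, it lies
in $B_1\times B_2$ and projects injectively to both factors. Choose $s\in F^\#$ such
that the first coordinate of $s^\phi$ is not $t_1$. Then $c(ws^\phi)=0$. But $ws^\phi$
is conjugate to $rs$, hence to $w$, and $c(w)=1$.
\end{proof}

For $r\in\bigcap_iN_i$, let $I(r)=\{i\mid r\notin C_i\}$.

\begin{lemma}\label{L:faithful}
Let $\phi\in\Hom_\F(C_S(r),S)$ with $w=r^\phi\in W^\#$, and assume that
$n-|I(r)|<c(w)$. Let $Y$ be a noncyclic elementary abelian subgroup of
$W_0\prod_{i\in I(r)}T_i$ centralized by $r$. Then for some $j$ with $w\in C_j$ we
have $Y^\phi\leq N_j$ and $Y^\phi\cap C_j=1$. In particular $m(Y)\leq4$.
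\end{lemma}
\begin{proof}
Put $V=Y^\phi$. For $1\neq Y'\leq Y$, Lemma~\ref{L:count} gives
\[
\sigma(\gen{w}(Y')^\phi)=c(\gen{r}Y')=\sigma(\gen{r}Y')=n-|I(r)|.
\]
So $\sigma(\gen{w,v})=\sigma(\gen{w}V)$ for each $v\in V^\#$. Let $\OO$ be a $V$-orbit
on $\CC(w)$, with $\K_j\in\OO$ and $V_0=V\cap N_j$. Its contribution to
$\sigma(\gen{w}V)$ is $\epsilon=1$ if $V_0\leq C_j$, and $\epsilon=0$ otherwise. Its
contribution to $\sigma(\gen{w,v})$ is
\[
|\OO|/2\ \text{ if }v\notin V_0,\qquad |\OO|\ \text{ if }v\in V\cap C_j,\qquad
0\ \text{ if }v\in V_0-C_j.
\]
This is at least $\epsilon$, so it equals $\epsilon$ for every $v$ and $\OO$. If
$|\OO|>1$, then taking $v\notin V_0$ gives $\epsilon=1$ and $|\OO|=2$, and then
$v\in V_0^\#$ contributes $2$. So $|\OO|=1$ always. As $\sigma(\gen{w}V)<c(w)$, some
orbit has $\epsilon=0$, and for that orbit $V\cap C_j=1$.
\end{proof}

We record a consequence of Lemma~\ref{L:spor}. Let $r\in\bigcap_jN_j$ be an
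involution and $i\in I(r)$. After conjugating by an element of $K_i$, which does not
change the action of $r$ on the other $K_j$, we may assume that $r$ centralizes an
elementary abelian subgroup $Y_i\leq T_i$ of the following kind. If $r$ is inner on
$K_i$, then $m(Y_i)=4$. If $r$ is outer on $K_i$, then $m(Y_i)=2$, and $r$ is
$K_i$-conjugate to every element of $rY_i$.

\begin{lemma}\label{L:closed}
\begin{enumerate}
\item[(a)] If $z\in Z(S)\cap Q_0$ is an involution, then $z^\F\subseteq Q_0$.
\item[(b)] If $Q_0=1$, then every $\F$-conjugate of any $t_i$ lies in
$T_1\cup\dots\cup T_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Here $z\in W_0$ and $c(z)=n$. Suppose $r\in z^\F$ and $i\in I(r)$. Choose $Y_i$ as
above, and $\phi\in\Hom_\F(C_S(r),S)$ with $r^\phi=z$. If $r$ is inner on $K_i$, then
$\gen{z}\times Y_i$ has rank $5$, contrary to Lemma~\ref{L:faithful}. So no conjugate
of $z$ induces a nontrivial inner automorphism on any $K_j$. Thus $r$ is outer on
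$K_i$, and the four-group $Y_i^\phi$ is faithful on some $K_j$. As $|\Out(K_j)|\leq2$,
some $y^\phi$ with $y\in Y_i^\#$ is inner on $K_j$. Then $zy^\phi=(ry)^\phi$ is a
conjugate of $z$ that is nontrivial and inner on $K_j$, a contradiction.

(b) The element $t_i$ has a fully centralized conjugate among $t_1,\dots,t_n$, say
$w=t_1$. We have $c(w)=n-1$. Let $r\in w^\F$, and choose $\phi\in\Hom_\F(C_S(r),S)$
with $r^\phi=w$. The set $I(r)$ is nonempty because $Q_0=1$.

Suppose $I(r)$ contains distinct indices $a$ and $b$. Adjust $r$ and $\phi$ as above,
and apply Lemma~\ref{L:faithful} to $Y=Y_a\times Y_b$. As $m(Y)\leq4$, the element $r$
is outer on both $K_a$ and $K_b$. Consequently, a conjugate $r'$ of $w$ that induces a
nontrivial inner automorphism on some $K_j$ has $I(r')=\{j\}$. Now $Y^\phi$ has rank
$4$ and is faithful on some $K_j$ with $j\neq1$, so it induces inner automorphisms
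there. For $y\in Y^\#$, the element $wy^\phi=(ry)^\phi$ is conjugate to $w$, and it is
nontrivial and inner on $K_j$. So $wy^\phi\in C_1$. Multiplying these elements over
the three involutions of a four-subgroup of $Y$ gives $w\in C_1$, which is false.

So $I(r)=\{a\}$ for some $a$. By \eqref{E:Ci}, $\phi$ maps the $\K_j$ with $j\neq a$
into $\CC(w)$. It therefore maps $X=\prod_{j\neq a}T_j$ onto $X'=\prod_{j\neq1}T_j$.
By Lemma~\ref{L:count}(b), $\CC(X)=\{\K_a\}$, $\CC(X')=\{\K_1\}$ and $c(X')=1$. Let
$\alpha\in\AAA(X')$, and extend $\phi\alpha|_X$ to a morphism $\beta$ on $XC_S(X)$. Then
$\K_a^\beta=\K_1^\alpha$ is the only $\Sp$-component of $C_\F((X')^\alpha)$, so
$T_a^\beta=T_1^\alpha$ is strongly closed in that system. There $r^\beta$ is conjugate
to $r^{\phi\alpha}=t_1^\alpha$. Hence $r\in T_a$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

We show that $\K_0=\K_1\times\dots\times\K_n$ is normal in the minimal counterexample
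$\F$. It is a saturated subsystem over $T_0$, because $\K_i\leq C_\F(C_i)$. As
$T_0\norm S$, each element of $\Aut_\F(T_0)$ extends to $T_0C_S(T_0)\geq RT_0$. So it
permutes $\Sigma$ and normalizes $\K_0$.

Call $\phi\in\Hom_\F(P,S)$ \emph{good} if $(P\cap T_0)^\phi=P^\phi\cap T_0$, and
$\phi|_{P\cap T_0}$ is the composite of a morphism in $\K_0$ with the restriction of an
element of $\Aut_\F(T_0)$. Good morphisms are closed under composition, restriction
and inversion. They include the morphisms in $N_\F(T_0)$ and those induced by the
groups $K_iN_i$.

\begin{lemma}\label{L:good}
If $Q_0\neq1$, then all morphisms in $C_\F(z)$ are good, for each involution
$z\in Z(S)\cap Q_0$. If $Q_0=1$ and $t_1$ is fully centralized, then all morphisms in
$C_\F(t_1)$ are good.
\end{lemma}
\begin{proof}
Let $X\neq1$ be fully normalized, with $T_0\leq N_S(X)$. Suppose that
$\CC(X)=\{\K_i\mid i\in I\}$, with $X\leq C_i$ for $i\in I$. Let $\K_I$ and $T_I$ denote
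the products over $I$. By Lemma~\ref{L:real}, the subsystem $\K_IN_S(X)$ of $N_\F(X)$
is realized by a group $K_IN_S(X)$ in which $T_j$ centralizes $K_I$ for $j\notin I$.
There $K_IT_0$ is normal, and its fusion system lies in $\K_0$. So the morphisms in
$\K_IN_S(X)$ are good. By (C2), $N_\F(X)$ is generated by good morphisms and by
morphisms that extend to normalize both $X$ and $T_I$.

Taking $X=\gen{z}$, so that $T_I=T_0$, proves the first statement. For the second,
take $X=\gen{t_1}$. This reduces us to $N_\F(X')$, where $X'=T_2\cdots T_n$. A member
of $\AAA(X')$ is defined on $RT_0$, so it maps $X'$ to $\prod_{j\neq a}T_j$, where $t_a$
is the image of $t_1$. The normalizer of this product is $N_a=C_S(t_a)$, and
$|C_S(t_a)|\leq|C_S(t_1)|$. So $X'$ is fully normalized. Also $\CC(X')=\{\K_1\}$ by
Lemma~\ref{L:count}(b). A morphism normalizing $X'$ and $T_1$ is good, so the first
paragraph, with $X=X'$, completes the proof.
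\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $P$ be $\F$-centric and $\F$-radical, and let $\alpha\in\Aut_\F(P)$. We claim that
$\alpha$ is good.

Suppose $Q_0\neq1$, and fix an involution $z\in Z(S)\cap Q_0$. Then $z\in Z(P)$, and
$r=z^\alpha$ lies in $Z(P)\cap Q_0$ by Lemma~\ref{L:closed}(a). Choose
$\phi\in\Hom_\F(C_S(r),S)$ with $r^\phi=z$. By \eqref{E:Ci}, $\phi$ maps $\Sigma$ into
$\CC(z)=\Sigma$. So it normalizes $T_0$ and is good. As $\alpha\phi$ lies in $C_\F(z)$,
it too is good, and hence so is $\alpha$.

Now suppose $Q_0=1$, so that $W=\gen{t_1,\dots,t_n}$. Let $V$ be generated by the
images of $W\cap P$ under $\Aut_\F(P)$. By Lemma~\ref{L:noswap}, $V$ centralizes $W$.
Thus $N_W(P)$ centralizes $V$ and $P/V$, and it induces a subgroup of
$O_2(\Aut_\F(P))=\Inn(P)$. Hence $N_W(P)\leq P$, and so $W\leq P$.

Number the components so that $t_1$ is fully centralized. By
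Lemma~\ref{L:closed}(b), $r=t_1^\alpha$ lies in some $T_j$. Then $C_S(r)\leq N_j$, and
conjugation by a suitable element of $K_j$ maps $C_S(r)$ into $N_j$ and $r$ to $t_j$.
Follow this with a member of $\AAA(t_j)$ that sends $t_j$ to $t_1$; that morphism
normalizes $T_0$. The composite $\phi$ is good, and $(\alpha|_{C_P(t_1)})\phi$ lies in
$C_\F(t_1)$. So $\alpha|_{C_P(t_1)}$ is good by Lemma~\ref{L:good}. Since
$P\cap T_0\leq C_P(t_1)$, it follows that $\alpha$ normalizes $P\cap T_0$ and is good.

By Alperin's fusion theorem, every morphism in $\F$ is good. So $T_0$ is strongly
closed and the Frattini condition holds, and $\K_0$ is weakly normal. Then
$\K_0=O^{2'}(\K_0)$ is normal in $\F$, and $\K_1$ is a component of $\F$. This
contradicts the choice of $\F$. Thus $(*)$ holds for all saturated $2$-fusion systems,
and the theorem follows from Proposition~\ref{P:orbits}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{C:inv} and~\ref{C:simple}]
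The alternatives (a) and (b) are the theorem for $X=\gen{x}$. If $m(C_S(x))=m(S)$,
then $x\in J(S)$. By Lemmas~\ref{L:real} and~\ref{L:rank}, $x$ then fixes every
$\Sp$-component of $\F$, so (a) holds.

Suppose that (b) holds and that $Q=C_{C_S(x)}(\K)$ is cyclic. The group $Q$ permutes
$\{\K_1,\K_1^x\}$ and $x$ does so nontrivially. So $x$ is not a square in $Q$, and
$Q=\gen{x}$. The group $S_2=C_S(\K_1)\cap C_S(\K_1^x)$ is normalized by $x$ and does
not contain it. As $C_{S_2}(x)\leq Q$, we get $S_2=1$. By (C1),
$F^*(\F)=\K_1\times\K_1^x$.

Finally, suppose that $F^*(\F)$ is simple and $c(X)>0$. By the theorem,
$F^*(\F)\in\Sp$ and $X\leq C_S(F^*(\F))=1$.
\end{proof}

\end{document}
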